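\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{result}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Reduction time for $(a,b)$-continued fractions]{Optimal reduction time for $(a,b)$-continued fraction transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok and Ugarcovici proved that, outside an exceptional set of parameters, the reduction map of an $(a,b)$-continued fraction transformation sends almost every point to its attractor in finitely many steps. We determine how many steps are needed, for all parameters with $ab\ne0$, the exceptional ones included. The worst case over pairs of Stern--Brocot depth $d$ is $c(d+\Lambda)$, up to an absolute additive constant. The slope $c\in[2,3)$ is given by a devil's staircase, and $\Lambda$ is computed from the orbits of $a$ and $b$. When $\Lambda$ is infinite we find, up to bounded factors, the measure of the set of pairs not reduced after $n$ steps.
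\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

Let $\Gamma=PSL(2,\Z)$ be the group generated by $T(x)=x+1$ and $S(x)=-1/x$. For parameters in
\[
\mathcal P=\{(a,b)\in\R^2\mid a\le0\le b,\ b-a\ge1,\ -ab\le1\},
\]
Katok and Ugarcovici \cite{KU1}, following a suggestion of Zagier, studied the \emph{reduction map}
\[
F(x,y)=F_{a,b}(x,y)=\begin{cases}(Tx,Ty)&\text{if } y<a\\ (Sx,Sy)&\text{if } a\le y<b\\ (T^{-1}x,T^{-1}y)&\text{if } y\ge b\end{cases}
\]
on pairs $z=(x,y)$ of distinct points of $\R\cup\{\infty\}$. Zagier's {\bf Reduction theory conjecture} has three parts:
\begin{enumerate}
\item $F$ is essentially bijective on an attractor $D=D_{a,b}$;
\item $D$ has finite rectangular structure;
\item the \emph{reduction time} $N(z)=\min\{n\ge0\mid F^nz\in D\}$ is always finite.
\end{enumerate}
The main theorem of \cite{KU1} gives (1), (2), and (3) for almost every pair, when $(a,b)$ avoids a null subset $\mathcal E$ of the line $b-a=1$. (On its claim about every pair, see Remark \ref{r:golden}.) Carminati, Isola and Tiozzo \cite{CIT} described $\mathcal E$ by Farey words and showed that it has Hausdorff dimension zero. Almost everywhere reduction has since been proved for other Fuchsian groups; see \cite{AKU}. These statements do not bound $N$. Worst-case bounds are classical for Gauss reduction of quadratic forms \cite{La}, but we know of none for $F_{a,b}$.

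In this paper we find the optimal bound. As in \cite{KU1}, we set aside the degenerate cases $ab=0$. Throughout,
\[
\alpha=-a>0,\qquad \beta=b>0,\qquad \alpha+\beta\ge1,\qquad \alpha\beta\le1 .
\]
The bound involves three quantities.

The first is the size of the input. The \emph{depth} $d(z)$ of a pair of irrational numbers is the sum of the partial quotients of $|s|$, where $s$ is the simplest rational between them. Definition \ref{d:depth} covers all pairs.

The second is a slope. Put $L(x)=x/(x+1)$ and $R=T$. An infinite word $R^{k_0}L^{k_1}R^{k_2}\cdots$ has as its \emph{value} the regular continued fraction $[k_0;k_1,k_2,\dots]\in[0,\infty]$. For $0\le r\le1$ let $\w_r$ be the word with exactly $\lceil kr\rceil$ letters $L$ among its first $k$ letters, for every $k$, and let $\xi(r)$ be its value. The function
\[
\rho(s)=\max\{r\in[0,1]\mid \xi(r)\ge s\}\qquad(s>0)
\]
is a devil's staircase. We set
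\begin{equation}\label{e:c}
\gamma=\min\Bigl\{\alpha,\ \beta,\ \frac1{1+\alpha},\ \frac1{1+\beta}\Bigr\},\qquad \theta=\rho(\gamma),\qquad c=1+2\theta .
\end{equation}

The third is a delay. Let $\Phi$ be the Farey map of $[0,\infty)$, equal to $L^{-1}$ on $[0,1)$ and to $R^{-1}$ on $[1,\infty)$, and put
\[
W=[\beta,1/\alpha),\qquad \ell(t)=\min\{n\ge0\mid\Phi^nt\notin W\},\qquad \Lambda=\sup_t\ell(t).
\]
The \emph{delay} $\ell(z)$ of a pair is $\ell$ evaluated at the point obtained from $y$ after $d(z)$ Farey steps (Definition \ref{d:depth}).

Finally, let $\mu$ be the $\Gamma$-invariant measure $dx\,dy/(x-y)^2$. Let $H_k$ be the sum of the entries of the product of the first $k$ letters of $\w_\theta$, viewed as matrices in $SL(2,\Z)$ with non-negative entries.

\begin{result}
Let $(a,b)\in\mathcal P$ with $ab\ne0$. Then $F$ is essentially bijective on $D$, and the following hold.
\begin{itemize}
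\item[(a)] Every pair $z$ satisfies
\[
d(z)-1\le N(z)\le c\,\bigl(d(z)+\ell(z)\bigr)+5 .
\]
\item[(b)] For all integers $d\ge0$ and $0\le k\le\Lambda$, some pair of depth $d$ and delay $k$ has $N(z)\ge c(d+k)-9$. In particular,
\[
c(d+\Lambda)-9\ \le\ \sup_{d(z)=d}N(z)\ \le\ c(d+\Lambda)+5 .
\]
\item[(c)] If $\Lambda=\infty$, then $H_k$ grows exponentially, and for every $d\ge0$ and all large $n$,
\[
\mu\{z\mid d(z)=d,\ N(z)>n\}\asymp H_{\lfloor n/c\rfloor}^{-2},
\]
with constants depending only on $a,b,d$.
\end{itemize}
\end{result}

No parameter of $\mathcal E$ is excluded: the line $b-a=1$ falls under (c). The number $\Lambda$ is computed for all parameters in Theorem \ref{t:Lambda}. We have not optimized the constants $5$ and $9$.

The proof writes $F$ as a two-state automaton driven by the Farey map. The Farey coding of geodesics and its natural extension are due to Series \cite{Se} and Ito \cite{It}. Dajani, Kraaikamp and Sanderson \cite{DKS} obtain other continued fraction algorithms from that natural extension, and Panti \cite{Pa} uses transducers and synchronizing words to study tails of slow continued fractions. The extremal property of the words $\w_r$ is classical (see \cite{BS}), and these words also govern the matching intervals of \cite{CIT}. We prove the forms of these facts that we use.

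The paper is organized as follows. In Section \ref{s:2} we construct the automaton and obtain an exact formula for the elapsed time. In Section \ref{s:3} we describe the attractor in its terms. Section \ref{s:4} contains the counting lemma behind the constant $c$. Parts (a) and (b) are proved in Section \ref{s:5}. In Section \ref{s:6} we compute $\Lambda$, and in Section \ref{s:7} we prove (c) and give examples.

\section{The reduction map and the Farey map}\label{s:2}

We regard $\infty$ as $-\infty$, so that $F$ applies $T$ when $y=\infty$. The intervals $I_+=[0,\infty)$ and $I_-=[-\infty,0)$ are interchanged by $S$. The group $\Gamma$ acts on pairs coordinatewise.

The \emph{Farey word} $w_0w_1\cdots$ of $t\in I_+$ is defined by $\Phi^nt=w_n(\Phi^{n+1}t)$, $w_n\in\{L,R\}$. Its value is $t$. The value of a word is continuous and non-decreasing for the lexicographic order with $L<R$. Two different words have the same value only if they are $ULR^\infty$ and $URL^\infty$. Exchanging $L$ and $R$ gives the \emph{mirror} word, which has the reciprocal value.

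For a pair $p=(x,t)$ with $t\in I_+$, we define $\Phi p$ by applying to both coordinates the transformation that $\Phi$ applies to $t$. Write $p^+=p$ and $p^-=Sp$. Every pair $z$ equals $p^{\e_0}$ for exactly one such $p$ and one sign $\e_0$. We put $p_n=\Phi^np=(x_n,t_n)$ and denote by $w_n$ the letters of $t_0$.

\begin{defn}\label{d:depth}
The \emph{depth} $d(z)$ is the least $n\ge0$ with $x_n\in I_-$. The \emph{delay} is $\ell(z)=\ell(t_{d(z)})$.
\end{defn}

If $x_0\in I_+$, then $d(z)$ is one more than the length of the common prefix of the Farey words of $x_0$ and $t_0$. So it is finite and agrees with the description in the Introduction. The pairs of depth $0$ form the set
\[
X=\Omega\cup S\Omega,\qquad \Omega=I_-\times I_+ .
\]
The map $\Phi$ is a bijection of $\Omega$: the branch $L^{-1}$ has image $[-1,0)\times I_+$, and the branch $R^{-1}$ has image $[-\infty,-1)\times I_+$. Thus $p\in\Omega$ has a two-sided orbit $(p_n)_{n\in\Z}$. The past letters determine $x_0$, since the Farey word of $Sx_0$ is the mirror of $w_{-1}w_{-2}\cdots$.

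We shall often use that \emph{$\Phi$ is injective on $W$}. If $\alpha\ge1$ or $\beta\ge1$, then $W$ lies in the domain of one branch. Otherwise
\begin{equation}\label{e:uv}
\Phi[\beta,1)=[v,\infty),\quad \Phi[1,1/\alpha)=[0,u),\quad\text{where } u=\frac1\alpha-1,\ v=\frac\beta{1-\beta}.
\end{equation}
Here $u\le v$, with equality exactly when $\alpha+\beta=1$.

\begin{lem}\label{l:rules}
Let $p=(x,t)$ with $t\in I_+$.
\begin{itemize}
\item[(i)] If $t<\beta$, then $F(p^+)=p^-$. If $t\ge1/\alpha$, then $F(p^-)=p^+$.
\item[(ii)] If $t\ge\beta$, then $F^k(p^+)=(\Phi p)^+$, where $k=3$ for $t<1$ and $k=1$ for $t\ge1$.
\item[(iii)] If $t<1/\alpha$, then $F^k(p^-)=(\Phi p)^-$, where $k=1$ for $t<1$ and $k=3$ for $t\ge1$.
\end{itemize}
For $p\in\Omega$ these rules describe the first return map of $F$ to $X$.
\end{lem}

\begin{proof}
In (i) the second coordinate lies in $[a,b)$, so $F$ applies $S$.

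In (ii) the case $t\ge1$ is immediate. If $\beta\le t<1$, then $t-1\in[a,0)$ and $S(t-1)>1>b$. So $F^3$ applies $T^{-1}ST^{-1}=L^{-1}$.

In (iii) we have $St<a$, so $F$ applies $T$. For $t<1$ we use $TS=SL^{-1}$. If $1\le t<1/\alpha$, then $TSt\in[0,1-\alpha)\subset[0,b)$ and $STSt<-1<a$. So $F^3(p^-)=TSTSp=ST^{-1}p$.

Finally, if $p\in\Omega$ and $k=3$, the first intermediate pair has both coordinates in $I_-$ in (ii), and both in $I_+$ in (iii). The second intermediate pair is its image under $S$. Neither lies in $X$.
\end{proof}

Starting from $z=p^{\e_0}$, define signs by
\begin{equation}\label{e:signs}
\e_{n+1}=\begin{cases}-&\text{if } t_n<\beta\\ \e_n&\text{if } t_n\in W\\ +&\text{if } t_n\ge1/\alpha .\end{cases}
\end{equation}
We say that there is a \emph{switch} at step $n$ if $\e_{n+1}\ne\e_n$. Let $\sigma_n=1$ if $w_n=L$, and $\sigma_n=-1$ if $w_n=R$. Since $\beta\le1/\alpha$, Lemma \ref{l:rules} gives the following formula.

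\begin{prop}\label{p:time}
We have $F^{\tau_m}z=p_m^{\e_m}$, where
\begin{equation}\label{e:time}
\tau_m=\sum_{n<m}(2+\e_{n+1}\sigma_n)+\#\{\text{switches at steps } n<m\}.
\end{equation}
If there is a switch at step $m$, then $F^{\tau_m+1}z=p_m^{\e_{m+1}}$.
\end{prop}

We call $\tau_{n+1}-\tau_n\in\{1,2,3,4\}$ the \emph{cost} of step $n$.

\section{The attractor}\label{s:3}

The attractor is defined in \cite[Section 3]{KU1} as $D=\bigcap_{n\ge0}F^n(\Theta)$. The trapping region $\Theta$ is the union of the boxes
\[
\begin{array}{lll}
[-\infty,-1)\times[\beta-1,\infty),& [-1,0)\times[\frac1\alpha,\infty),&\\[3pt]
{}[1,\infty)\times[-\infty,1-\alpha),& [0,1)\times[-\infty,-\frac1\beta),&\\[3pt]
{}[-1,0)\times[\frac\beta{1-\beta},\infty),& [0,1)\times[\frac1{1-\beta},\infty)&\text{if }\beta<1,\\[3pt]
{}[0,1)\times[-\infty,-\frac\alpha{1-\alpha}),& [-1,0)\times[-\infty,-\frac1{1-\alpha})&\text{if }\alpha<1.
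\end{array}
\]
We take the boxes half-open, to match the definition of $F$; see Remark \ref{r:sym}. Applying $F$ to each box shows that $F(\Theta)\subset\Theta$, and hence $F(D)\subset D$. The part of $\Theta$ outside $X$ consists of $[0,1)\times[\frac1{1-\beta},\infty)$ (if $\beta<1$), of $[1,\infty)\times[0,1-\alpha)$ (if $\alpha<1$), and of their images under $S$. Therefore
\begin{equation}\label{e:depth1}
d(z)\le1\quad\text{for all } z\in\Theta .
\end{equation}

\begin{defn}
A \emph{signing} of $p\in\Omega$ is a sequence of signs $(\e^*_n)_{n\in\Z}$ that satisfies \eqref{e:signs} along the whole two-sided orbit of $p$.
\end{defn}

If $t_n\notin W$ for arbitrarily negative $n$, there is exactly one signing. Otherwise there are exactly two. By Lemma \ref{l:rules}, a signing defines a two-sided $F$-orbit, whose visits to $X$ are the points $p_n^{\e^*_n}$ and $p_n^{\e^*_{n+1}}$.

\begin{thm}\label{t:attractor}
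The set $D$ is the union of the $F$-orbits defined by signings. In particular, for $p\in\Omega$ we have $p^\e\in D$ if and only if $\e\in\{\e^*_0,\e^*_1\}$ for some signing of $p$. Moreover, $F(D)=D$, and $F$ is injective on $D$ outside an invariant null set.
\end{thm}

\begin{proof}
Take a signing. If $\e^*_n=+$, then $t_{n-1}\ge\beta$. Hence $p_n$ lies in $[-\infty,-1)\times[\beta-1,\infty)$ when $w_{n-1}=R$, and in $[-1,0)\times[\frac\beta{1-\beta},\infty)$, with $\beta<1$, when $w_{n-1}=L$. If $\e^*_n=-$, then $t_{n-1}<1/\alpha$. Hence $Sp_n$ lies in $[1,\infty)\times[-\infty,1-\alpha)$ when $w_{n-1}=L$, and in $[0,1)\times[-\infty,-\frac\alpha{1-\alpha})$, with $\alpha<1$, when $w_{n-1}=R$. So the whole two-sided orbit lies in $\Theta$, and therefore in $D$.

Conversely, a point of $D$ has arbitrarily long backward orbits in $\Theta$. Since $F$ is at most three-to-one, it has an infinite one. By \eqref{e:depth1} and Proposition \ref{p:time}, the resulting two-sided orbit visits $X$ at arbitrarily negative times. Successive visits are related by Lemma \ref{l:rules}, and rule (i) never applies twice in a row. So the orbit comes from a signing. It follows that $F(D)=D$.

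Let $Z$ be the set of $p\in\Omega$ with $t_n\in W$ for all $n<0$. As $\Phi$ is injective on $W$, the coordinate $t_0$ of such a point determines its past letters, and hence $x_0$. So $Z$ and $\Gamma Z$ are null sets. Suppose that $z,z'\in D\setminus\Gamma Z$ and $Fz=Fz'$. Their two-sided orbits visit the same point $p^\e\in X$ at the same later time. Both are defined by the unique signing of $p$, so $z=z'$.
\end{proof}

\begin{rem}\label{r:sym}
Call a pair \emph{generic} if neither coordinate is $\Gamma$-equivalent to $\infty$, $a$ or $b$. Orbits of generic pairs avoid the discontinuities of $F$ and the sides of the boxes. Using closed boxes, as in \cite{KU1}, therefore enlarges $D$ only by non-generic pairs. This does not affect our upper bounds, or part (c), and the pairs in part (b) will be generic.

On generic pairs, the reflection $(x,y)\mapsto(-x,-y)$ conjugates $F_{a,b}$ to $F_{-b,-a}$. It replaces $t_n$ by $1/t_n$ and preserves $N$, $d$, $\ell$ and $\mu$. The sets
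\[
E_k=\{t\mid\ell(t)\ge k\}\qquad\text{and}\qquad\{t\mid\ell(t)=k\}
\]
are finite unions of half-open intervals, so $\Lambda$ is preserved too. In the proofs of (b) and (c) we may thus assume that $\beta\le\alpha$.
\end{rem}

\section{Counting letters}\label{s:4}

We write $|U|$ for the length of a finite word, and $|U|_L$, $|U|_R$ for its numbers of letters $L$, $R$. Let $g=(\sqrt5-1)/2=\xi(1/2)$. Looking at the first letter where a word differs from $\w_r$, we obtain a comparison principle. If every prefix $U$ of a word has $|U|_L\ge\lceil r|U|\rceil$, then its value is at most $\xi(r)$. If every prefix has $|U|_L\le\lceil r|U|\rceil$, then its value is at least $\xi(r)$.

\begin{lem}\label{l:xi}\
\begin{itemize}
\item[(i)] For $0<r<1$, the $\Phi$-orbit of $\xi(r)$ lies in $[\xi(r),1/\xi(1-r)]$. For rational $r$ it is periodic and contains both endpoints.
\item[(ii)] The function $\xi$ decreases strictly from $\infty$ to $0$. It is left-continuous, and continuous at irrational points. Thus $\rho$ is well defined and non-increasing, $\rho<1$, and $\rho(s)=0$ for $s\ge1$.
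\item[(iii)] We have $\xi(r)+\xi(1-r)=1$ for irrational $r$, and $\rho(s)+\rho(1-s)\le1$ for $0<s<1$.
\item[(iv)] We have $1/2\le\theta<1$, and $\rho=1/2$ on $[g^2,g]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Any $k$ consecutive letters of $\w_r$ contain $\lfloor kr\rfloor$ or $\lceil kr\rceil$ letters $L$. Apply the comparison principle to the shifts of $\w_r$ and to their mirrors. Suppose that $r$ has denominator $q$. Every $A\in\frac1q\Z$ is congruent modulo $1$ to a multiple of $r$, so
\begin{equation}\label{e:shift}
\text{the word with prefix counts }\lceil kr+A\rceil-\lceil A\rceil\text{ is a shift of }\w_r .
\end{equation}
The mirror of $\w_{1-r}$ has prefix counts $\lfloor kr\rfloor=\lceil kr-1+1/q\rceil$. It is therefore a shift of $\w_r$.

(ii) Each function $r\mapsto\lceil kr\rceil$ is non-decreasing, left-continuous, and continuous at irrational points. The words $\w_r$ are distinct. For $0<r<1$ they start with $L$ and are not eventually constant.

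(iii) For irrational $r$ we have $\lceil kr\rceil+\lceil k(1-r)\rceil=k+1$ for all $k\ge1$. So $\w_r=LV$ and $\w_{1-r}=LV'$, with $V'$ the mirror of $V$. Now use $L(t)+L(1/t)=1$. If $\rho(s)+\rho(1-s)>1$, choose an irrational $r$ with $1-\rho(1-s)<r<\rho(s)$. Then $\xi(r)>s$ and $\xi(1-r)>1-s$, a contradiction.

(iv) Since $\gamma\le\min\{\alpha,1/(1+\alpha)\}\le g$, we have $\theta\ge\rho(g)=1/2$. By (iii), $\rho(g^2)\le1-\rho(g)=1/2$.
\end{proof}

\begin{lem}\label{l:count}
Let $s>0$, let $U=w_i\cdots w_{j-1}$ be a word, and let $t_i,\dots,t_j\in[0,\infty]$ satisfy $t_n=w_n(t_{n+1})$.
\begin{itemize}
\item[(i)] If $t_n\ge s$ for $i\le n<j$, then $|U|_L\le\rho(s)|U|+1$. If moreover $t_j\le t_i$, then $|U|_L\le\rho(s)|U|$.
\item[(ii)] If $t_n\le1/s$ for $i\le n<j$, then $|U|_R\le\rho(s)|U|+1$. If moreover $t_j\ge t_i$, then $|U|_R\le\rho(s)|U|$.
\end{itemize}
\end{lem}

\begin{proof}
Part (ii) is the mirror of part (i). We first claim that if all shifts of a periodic word $V^\infty$ have value at least $s$, then $r=|V|_L/|V|\le\rho(s)$. Start $V^\infty$ after a prefix $P$ for which $|P|_L-r|P|$ is minimal. This shift has at least $kr$ letters $L$ among its first $k$, for every $k$. Its value is then at most $\xi(r)$, so $\xi(r)\ge s$, as claimed.

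Suppose that $t_j\le t_i=U(t_j)$. The points $U^k(t_j)$ increase to the value of $U^\infty$, so this value is at least $t_j$. By monotonicity, the shifts of $U^\infty$ have values at least $t_i,\dots,t_{j-1}$ respectively. The claim applies to $V=U$.

In general, we may assume that $U$ contains an $L$. Let $w_h$ be the last one, and take $V=w_i\cdots w_{h-1}R$. A word starting with $R$ has value at least $1\ge t_h$. So the shifts of $V^\infty$ have values at least $t_i,\dots,t_h$ respectively. The claim gives $|U|_L-1=|V|_L\le\rho(s)|U|$.
\end{proof}

\section{Optimal bounds for the reduction time}\label{s:5}

The sum in \eqref{e:time} is controlled by Lemma \ref{l:count}. The point of the next proof is that the switches and the error terms of that lemma do not accumulate.

\begin{prop}\label{p:upper}
For every pair and every $m\ge0$, we have $\tau_m\le cm+4$.
\end{prop}

\begin{proof}
We use the following consequences of \eqref{e:signs}. If $\e_{n+1}=+$, then $t_n\ge\beta$, and $t_n\ge1/\alpha$ in case of a switch. If $\e_{n+1}=-$, then $t_n\le1/\alpha$, and $t_n\le\beta$ in case of a switch. When $\alpha,\beta\le1$, switches to $+$ occur at letters $R$ and switches to $-$ at letters $L$. These facts, formula \eqref{e:time} and the constant $c$ are invariant under the mirror symmetry
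\[
L\leftrightarrow R,\qquad +\leftrightarrow-,\qquad \alpha\leftrightarrow\beta,\qquad t_n\leftrightarrow1/t_n .
\]
Note also that the sum of $2+\sigma_n$ over a word $U$ is $|U|+2|U|_L$.

\medskip
\noindent{\bf Case 1: $\alpha,\beta\le1$.} Divide the steps $0\le n<m$ into maximal blocks on which $\e_{n+1}$ is constant. By symmetry, consider a block with sign $+$. If it begins with a switch, its first letter is $R$, and that step costs $2\le c$. Remove it.

If any steps remain, they form an interval $i\le n<j$ with word $U$. They cost $|U|+2|U|_L$ in total, and they satisfy $t_n\ge\beta\ge\gamma$. Unless the block is the last one, there is a switch to $-$ at step $j$, so $t_j\le\beta\le t_i$. By Lemma \ref{l:count} the cost is at most $c|U|$, or $c|U|+2$ for the last block. Hence $\tau_m\le cm+2$.

\medskip
\noindent{\bf Case 2: $\alpha>1$} (the case $\beta>1$ is symmetric). Now $\e_{n+1}=-$ forces $t_n<1$. Then $w_n=L$, and the $n$-th term of the sum in \eqref{e:time} is $1$.

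Switches alternate in direction. So their number is at most $2K+2$, where $K$ counts the switches to $+$ at steps $1,\dots,m-1$. For each such switch, at step $n+1$ say, add $2$ to the $n$-th term of the sum. This term becomes $3=2+\sigma_n$, and
\[
t_n=L(t_{n+1})\ge L(1/\alpha)=\frac1{1+\alpha}\ge\gamma .
\]
Thus the modified $n$-th term is at most $2+\sigma_n$ if $t_n\ge\gamma$. If $t_n<\gamma$, then $\e_{n+1}=-$ and nothing was added, so the term is $1\le c$.

Apply Lemma \ref{l:count} to the maximal blocks $i\le n<j$ on which $t_n\ge\gamma$. Unless $j=m$, we have $t_j<\gamma\le t_i$. So the modified sum is at most $cm+2$, and $\tau_m\le cm+4$.
\end{proof}

\begin{proof}[Proof of part (a) of the Main Result]
Let $d=d(z)$. Suppose that $\ell(z)$ is finite, and put $m=d+\ell(z)$. Then $p_m\in\Omega$ and $t_m\notin W$. So every signing of $p_m$ has $\e^*_1=\e_{m+1}$, and $p_m^{\e_{m+1}}\in D$ by Theorem \ref{t:attractor}. Therefore $N(z)\le\tau_m+1\le cm+5$.

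If $d\ge2$, the point $F^{\tau_{d-2}}z$ has depth $2$, so it is not in $D$ by \eqref{e:depth1}. Since $D$ is forward invariant,
\begin{equation}\label{e:low}
N(z)\ge\tau_{d-2}+1\ge d-1 .
\end{equation}
For $d\le1$ the lower bound is trivial.
\end{proof}

We now construct the slowest pairs. Let $U_d$ be the word obtained from the first $d$ letters of $\w_\theta$ by changing the last $L$ into $R$. The word $U_0$ is empty. For $d\ge1$ the word $U_d$ ends with $R$, and $|U_d|_L\ge\theta d-1$.

\begin{prop}\label{p:lower}
Assume that $\beta\le\alpha$, and let $j=\lceil1/\beta\rceil$. Let $d,k\ge0$, $x^*\in[-1/j,0)$ and $t^*\in E_k$. Then $z=U_d(x^*,t^*)$ has depth $d$ and delay $\ell(t^*)$, and
\[
N(z)\ge c(d+k)-9 .
\]
\end{prop}

\begin{proof}
Here $\beta\le1$ and $\gamma=\min\{\beta,1/(1+\alpha)\}$. We have $\e_0=+$ and $p_d=(x^*,t^*)$. If $d\ge1$, then $x_{d-1}=x^*+1\in I_+$, so all earlier $x_n$ lie in $I_+$. Thus the depth is $d$.

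\emph{The first $d$ steps.} We have $t_n\ge\gamma$ for $n<d$. Indeed, before the changed letter the Farey word of $t_n$ exceeds a shift of $\w_\theta$, so $t_n\ge\xi(\theta)\ge\gamma$. From the changed letter on, $t_n\ge1$.

Suppose that there is a switch to $-$ at a step $n<d$. Then $\gamma\le t_n<\beta\le1$. Hence $\gamma=1/(1+\alpha)$, $w_n=L$, $n\le d-2$, and $t_{n+1}\ge L^{-1}(\gamma)=1/\alpha$. So the sign switches back at step $n+1$. In \eqref{e:time} these two switches contribute $2$, while the $n$-th term is $1$ instead of $3$. The total is the same as with no switches. It follows that
\[
\e_d=+,\qquad \tau_d=d+2|U_d|_L\ge cd-2 .
\]
For $k=0$ and $d\ge2$, \eqref{e:low} gives $N(z)\ge\tau_d-7\ge cd-9$. For $k=0$ and $d\le1$ there is nothing to prove.

\emph{The next $k$ steps.} Let $k\ge1$. The condition on $x^*$ says that $\Phi^{-i}p_d=L^ip_d$ for $1\le i\le j$. We have $L^it^*<t^*<1/\alpha$ for these $i$, and $L^jt^*<1/j\le\beta$. So every signing of $p_d$ has $\e^*_0=-$, and then $\e^*_0=\dots=\e^*_k=-$ because $t^*\in E_k$. On the other hand, $\e_d=\dots=\e_{d+k}=+$. By Theorem \ref{t:attractor}, the point $F^{\tau_{d+k-1}}z=p^+_{d+k-1}$ is not in $D$.

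Since $\gamma\ge1-\alpha$, Lemma \ref{l:xi}(iii) gives $\rho(\alpha)\le\rho(1-\gamma)\le1-\theta$. By Lemma \ref{l:count}(ii), the word $V=w_d\cdots w_{d+k-2}$ has $|V|_L\ge\theta(k-1)-1$. Therefore
\[
N(z)\ge\tau_d+(k-1)+2|V|_L+1\ge c(d+k-1)-3>c(d+k)-6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (b) of the Main Result]
By Remark \ref{r:sym} we may assume that $\beta\le\alpha$. If $k\le\Lambda$, then $E_k$ contains an interval, and hence a rational number. Rational orbits reach $0\notin W$, so some iterate of this number has $\ell=k$. Thus $\{\ell=k\}$ contains an interval. Apply Proposition \ref{p:lower} to a generic pair $(x^*,t^*)$ with $\ell(t^*)=k$. The last assertion of (b) follows by taking $k=\Lambda$, or letting $k\to\infty$, and using (a).
\end{proof}

\section{Computation of the maximal delay}\label{s:6}

By Lemma \ref{l:xi} we always have $\rho(\alpha)+\rho(\beta)\le1$, and equality forces $\alpha,\beta<1$. The numbers $u=\Phi(Sa)$ and $v=\Phi(b)$ of \eqref{e:uv} are the ones whose orbits determine $\Lambda$.

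\begin{thm}\label{t:Lambda}\
\begin{itemize}
\item[(i)] If $\alpha\ge1$, then $\Lambda=\lceil1/\beta-\alpha\rceil$. If $\beta\ge1$, then $\Lambda=\lceil1/\alpha-\beta\rceil$.
\item[(ii)] We have $\Lambda=\infty$ if and only if $\rho(\alpha)+\rho(\beta)=1$ and $(\alpha,\beta)$ is not of the form $(\xi(1-r),\xi(r))$ with $r$ rational.
\item[(iii)] Let $\alpha,\beta<1$ and $\Lambda<\infty$. If none of the points $\Phi^nu$, $0\le n\le\ell(u)$, and $\Phi^nv$, $0\le n\le\ell(v)$, is an endpoint of $W$, then
\[
\Lambda=\ell(u)+\ell(v)+1 .
\]
Otherwise $\Lambda=\max\{\ell(u),\ell(v-0)\}$, where $\ell(v-0)$ is the left limit.
\end{itemize}
\end{thm}

We first need a lemma. A \emph{factor} of a word is a block of consecutive letters, possibly empty.

\begin{lem}\label{l:factors}
Suppose that $\rho(\beta)=r$ is rational and $\rho(\alpha)=1-r$. If $t\in E_n$, then the first $n$ letters of $t$ form a concatenation of two factors of $\w_r$.
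\end{lem}

\begin{proof}
Let $q\ge2$ be the denominator of $r$. For $0\le k\le n$ put $s_k=|w_0\cdots w_{k-1}|_L-kr$, and let $A=\min s_k$. By Lemma \ref{l:count}, all $s_k$ lie in $[A,A+1]$. Since $s_k\equiv-kr\pmod1$, the indices with $s_k\in\{A,A+1\}$ form a progression with difference $q$. At all other indices $s_k$ is determined by $k\bmod q$.

If $s_k$ passes from $A$ to $A+1$ between consecutive terms of the progression, the letters in between are $LVL$. If it passes from $A+1$ to $A$, they are $RVR$, with the same word $V$ of length $q-2$. These cannot both happen. Indeed, if $LVL$ starts at $i$ and $RVR$ starts at $j$, then $t_{i+1}<t_{j+1}$ by their Farey words, whereas $t_{i+1}\ge v\ge u>t_{j+1}$ by \eqref{e:uv}.

So $s_k$ changes at most once along the progression. Cut the word strictly between the two terms where it changes, if there are any. On each piece $s_k$ stays in $[A,A+1)$ or in $[A+\frac1q,A+1+\frac1q)$. By \eqref{e:shift}, each piece is a factor of $\w_r$.
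\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lambda}]
(i) If $\alpha\ge1$, then $W$ is given by $\alpha<1/t\le1/\beta$, and on it $\Phi$ lowers $1/t$ by one. If $\beta\ge1$, then on $W$ the map $\Phi$ lowers $t$ by one.

(ii) If $E_n\ne\emptyset$, Lemma \ref{l:count} gives $n\le(\rho(\alpha)+\rho(\beta))n+2$. So $\Lambda$ is finite unless $\rho(\beta)=r$ and $\rho(\alpha)=1-r$ for some $r\in(0,1)$. Assume that this is the case.

If $r$ is irrational, Lemma \ref{l:xi} gives $\beta=\xi(r)$, $\alpha=\xi(1-r)$ and $\alpha+\beta=1$. By \eqref{e:uv}, $\Phi:W\to I_+$ is onto, so $\Lambda=\infty$.

Let $r$ be rational with denominator $q$. By Lemma \ref{l:xi}(i), the periodic orbit $O$ of $\xi(r)$ lies in $[\beta,1/\alpha]$. It contains both endpoints exactly when $(\alpha,\beta)=(\xi(1-r),\xi(r))$.

Suppose that $O$ misses an endpoint. Then a short interval $J$ on a suitable side of $\xi(r)$ follows $O$ inside $W$ for $q$ steps. Let $M$ be the word formed by the first $q$ letters of $\w_r$. As $\xi(r)$ is its attracting fixed point, $M(J)\subset J$, and
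\begin{equation}\label{e:J}
M^k(J)\subset E_{kq}\qquad\text{for all } k\ge0 .
\end{equation}
Thus $\Lambda=\infty$.

Suppose that $O$ contains both endpoints and that $t\in E_{2q}$. By Lemma \ref{l:factors}, some $t_i$ with $i\le q$ has the same first $q$ letters as a point $o\in O$. If $t_i\ge o$, then $t_{i+k}\ge\Phi^ko$ for all $0\le k<q$, so one of these points is at least $1/\alpha$. If $t_i<o$, one of them is less than $\beta$. Both cases contradict $t\in E_{2q}$, so $\Lambda<2q$.

(iii) The argument is modelled on the three-gap theorem for return times \cite{Sl}. Since $\Lambda<\infty$, we have $u<v$, and $\Phi$ maps $W$ bijectively onto the complement of $G=[u,v)$. Following preimages in $W$, we can write each point of $I_+$ uniquely as $\Phi^is$ with $s\in G$ and $i\le\ell(s)$. Hence $\Lambda=\max_G\ell$. In this way write
\[
\beta=\Phi^is_\beta,\qquad 1/\alpha=\Phi^js_\alpha .
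\]
The function $\ell$ is a right-continuous step function. It is continuous at $s$ unless one of $s,\dots,\Phi^{\ell(s)}s$ is an endpoint of $W$. (The discontinuity of $\Phi$ is harmless, since $\ell=1$ near $1$.) So its only possible jumps in $G$ are at $s_\beta$ and $s_\alpha$.

In the first case of (iii), $\ell$ is continuous at $u$ and $v$, and $s_\alpha,s_\beta$ are distinct interior points of $G$. We have
\[
\ell(s_\beta-0)=i,\quad \ell(s_\beta)=i+1+\ell(v),\quad \ell(s_\alpha-0)=j+1+\ell(u),\quad \ell(s_\alpha)=j .
\]
If $s_\alpha<s_\beta$, then $\ell(u)=\ell(s_\alpha-0)>\ell(u)$, which is absurd. So $s_\beta<s_\alpha$ and $i=\ell(u)$. The three values of $\ell$ on $G$ are $\ell(u)$, $\ell(u)+\ell(v)+1$ and $\ell(v)$.

In the second case, the orbit of $v$ cannot return to $\beta$ within $W$, because $\Lambda<\infty$. If it leaves $W$ at $1/\alpha$, then $s_\alpha=s_\beta$. If the orbit of $u$ meets an endpoint, then $s_\alpha=u$ or $s_\beta=u$. Either way $\ell$ has at most one jump inside $G$, and its values are $\ell(u)$ and $\ell(v-0)$.
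\end{proof}

\section{Parameters with unbounded delay}\label{s:7}

In this section $\Lambda=\infty$ and, by Remark \ref{r:sym}, $\beta\le\alpha$. By Theorem \ref{t:Lambda}, $\alpha<1$ and $\rho(\beta)=1-\rho(\alpha)\ge1/2$. Since $\rho(1/(1+\alpha))\le\rho(1/2)=1/2$, we get
\[
\rho(\beta)=\theta,\qquad \rho(\alpha)=1-\theta .
\]
In particular the orbit of $\xi(\theta)$ lies in $\overline W=[\beta,1/\alpha]$. We write $|E|$ for the Lebesgue measure of a set $E$.

\begin{thm}\label{t:tail}
The numbers $H_n$ grow exponentially, and $|E_n|\asymp H_n^{-2}$ for $n\ge1$.
\end{thm}

\begin{proof}
Let $\|U\|$ be the sum of the entries of the matrix $\left(\begin{smallmatrix}m_1&m_2\\ m_3&m_4\end{smallmatrix}\right)$ of a word $U$. Adding a letter at either end multiplies $\|U\|$ by a factor between $1$ and $2$. Reversing $U$ exchanges $m_1$ and $m_4$, so it preserves $\|U\|$. If $s$ and $U(s)$ both lie in $\overline W$, then $m_1+m_2\asymp m_3+m_4$, and
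\begin{equation}\label{e:der}
U'(s)=(m_3s+m_4)^{-2}\asymp\|U\|^{-2}.
\end{equation}
On $\overline W$ we have $R'=1$ and $L'\le(1+\beta)^{-2}$. By Lemma \ref{l:count}(ii), an orbit segment of length $k$ in $\overline W$ has at least $\theta k-1$ letters $L$. Put $\kappa=(1+\beta)^\theta>1$. The chain rule along the orbit of $\xi(\theta)$ gives
\begin{equation}\label{e:growth}
H_{n+k}\ge C\kappa^kH_n
\end{equation}
for some $C>0$. Likewise $(\Phi^{n-1})'\ge C\kappa^{2n}$ on $E_n$. Since $\Phi^{n-1}$ maps $E_n$ injectively into $W$, the set $\{\ell=\infty\}$ is null.

\medskip
\noindent{\bf Case 1: $\theta$ is rational.} Apply \eqref{e:der} along the periodic orbit of $\xi(\theta)$. There is $\lambda>1$ such that every factor of $\w_\theta$ of length $k$ has norm $\asymp\lambda^k$; in particular $H_k\asymp\lambda^k$. By Lemma \ref{l:factors}, \eqref{e:der} and the chain rule, $(\Phi^{n-1})'\asymp\lambda^{2n}$ on $E_n$. The injectivity of $\Phi^{n-1}$ gives the upper bound for $|E_n|$. The lower bound follows from \eqref{e:J} and \eqref{e:der}.

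\medskip
\noindent{\bf Case 2: $\theta$ is irrational.} Now $\Phi:W\to I_+$ is a bijection. So $\Phi^{k-1}$ maps $\{\ell=k\}$ bijectively onto $\{\ell=1\}$, a subset of $W$ containing a neighbourhood of $1$.

Let $\ell(t)=k\ge1$, and let $V_j$ consist of the last $j$ letters of $w_0\cdots w_{k-1}$, for $1\le j\le k$. If $t_k<\beta$, then $w_{k-1}=R$ and $t_k<t_i$ for all $i<k$. Lemma \ref{l:count} gives $\theta j-1\le|V_j|_L\le\theta j$, that is, $|V_j|_L=\lceil\theta j\rceil-1$. If $t_k\ge1/\alpha$, then $w_{k-1}=L$ and $t_k>t_i$ for all $i<k$. Now $\theta j\le|V_j|_L\le\theta j+1$, that is, $|V_j|_L=\lceil\theta j\rceil$.

In both cases $w_0\cdots w_{k-2}$ is the reversal of the word formed by the letters of $\w_\theta$ in positions $2,\dots,k$. So this word does not depend on $t$, and its norm is $\asymp H_k$. By \eqref{e:der}, $|\{\ell=k\}|\asymp H_k^{-2}$. Sum over $k\ge n$ and use \eqref{e:growth}.
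\end{proof}

\begin{proof}[Proof of part (c) of the Main Result]
For $E\subset W$ and $j=\lceil1/\beta\rceil$, integration in $x$ gives
\[
\mu(I_-\times E)\asymp|E|\asymp\mu([-1/j,0)\times E).
\]
Suppose that $d(z)=d$ and $N(z)>n$. By part (a), $p_d\in I_-\times E_k$ with $k=\lfloor(n-5)/c\rfloor-d$. The map $z\mapsto p_d$ is given by one of at most $2^{d+1}$ elements of $\Gamma$, and these preserve $\mu$. So the measure in (c) is $O(|E_k|)$.

Conversely, let $k'=\lfloor(n+9)/c\rfloor+1$. By Proposition \ref{p:lower}, every pair in $U_d([-1/j,0)\times E_{k'})$ has depth $d$ and $N>n$. Both $k$ and $k'$ differ from $n/c$ by bounded amounts, so Theorem \ref{t:tail} completes the proof.
\end{proof}

The following table shows some values. In the Hurwitz case $H_k\asymp g^{-k}$, so the measure in part (c) is $\asymp g^n$.
\[
\begin{array}{l|c|c}
(a,b)&c&\Lambda\\ \hline
(-1,1)\quad\text{(Artin)}&2&0\\
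(-4/5,\,2/5)\quad\text{(Zagier's example)}&2&2\\
(-1/2,\,1/2)\quad\text{(Hurwitz)}&2&\infty\\
(-1,\,1/k),\ k\ge2&3-2/k&k-1
\end{array}
\]

\begin{rem}\label{r:golden}
The case $\Lambda=\infty$ occurs on an open set of parameters. If $g^2<\beta\le\alpha<g$ and $\alpha+\beta\ge1$, the $\Phi$-orbit $\{g,1/g\}$ lies in $W$. By Proposition \ref{p:lower} with $d=0$, no pair $(x,1/g)$ with $-1/3\le x<0$ ever enters $D$. This includes $(a,b)=(-11/20,11/20)$, where both $a$ and $b$ have the strong cycle property of \cite{KU1}. So Theorem 7.1 in the arXiv version of \cite{KU1}, and the assertion there that property (3) holds on an open dense set of parameters, are not correct as stated. The almost everywhere form, which is the one quoted in \cite{KU2}, holds for all parameters with $ab\ne0$ by parts (a) and (c).
\end{rem}

\end{document}
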